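\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\Hh}{\mathbb{H}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Vv}{\mathbb{V}}
\newcommand{\Mm}{\mathbb{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pp}{\varphi^{\rm P}}
\newcommand{\ps}{\psi^{\rm P}}
\newcommand{\ep}{e^{\rm P}}
\newcommand{\zb}{\zeta^{\rm B}}
\newcommand{\id}{\mathds{1}}
\DeclareMathOperator{\infspec}{inf\,spec}
\DeclareMathOperator{\Tr}{Tr}
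\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Borel summability for a confined polaron]{Borel summability of the strong coupling expansion for a confined polaron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the ground state energy of a Fr\"ohlich polaron confined to a bounded domain. Frank and Seiringer determined the first two terms of its expansion for large coupling constant $\alpha$. Brooks and Mitrouskas extended these to an asymptotic series and raised the question of its Borel summability. We prove that for a ball of arbitrary radius the series is Borel summable, and that its Borel sum equals the ground state energy for all large $\alpha$. The same holds for small dilates of any bounded domain and, more generally, under a non-trapping condition on the classical motion in imaginary time.
\end{abstract}

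\maketitle

\section{Introduction}

An electron in a polar crystal polarizes the lattice around it, and the resulting composite object is called a polaron. In Fr\"ohlich's model the polarization is a quantum field, coupled to the electron with a strength $\alpha$. For large $\alpha$ the field becomes classical, and in suitable units the ground state energy tends to the minimum $\ep$ of Pekar's functional \cite{DV,LT}.

The next term was found by Frank and Seiringer \cite{FS} for a polaron confined to a bounded smooth domain on which the Pekar minimizer is unique and non-degenerate. With $H^{\rm P}$ the Hessian of the classical field energy, they showed that the ground state energy equals
\begin{equation}\label{eq:FS}
\ep-\frac1{2\alpha^2}\Tr\big(\id-\sqrt{H^{\rm P}}\big)+O\big(\alpha^{-15/7}(\ln\alpha)^{5/14}\big)\,.
\end{equation}
Their hypotheses were verified for balls in \cite{FeS1}. Two-term asymptotics are now also known on large tori \cite{FeS2} and on $\R^3$ \cite{BS,MMS}, where they extend to excited eigenvalues \cite{Mi}. For the confined model the strongest result we know of is due to Brooks and Mitrouskas \cite{BM}. They continued \eqref{eq:FS} to a full asymptotic series in $\alpha^{-2}$, with remainder bounds that determine the energy up to an error $e^{-c\alpha}$. They pointed out that Borel summability would follow from a suitable analytic continuation in $\alpha$, and left this as an open problem.

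We solve this problem for balls of every radius, and for sufficiently small domains of any shape. The asymptotic formula \eqref{eq:FS} is thereby replaced by an identity: the ground state energy is the Laplace transform of an analytic function which is determined by the perturbation series.

The difficulty is that the eigenvalue has to be followed up to and across purely imaginary values of $\alpha^2$. There the kinetic energy of the field changes sign, and the minimum of the Pekar functional turns into the top of a barrier. In contrast to the anharmonic oscillator \cite{GGS}, the unperturbed eigenvalue is infinitely degenerate. We use ideas from the theory of semiclassical resonances, namely the escape functions and phase space weights of Helffer and Sj\"ostrand \cite{HS,Sj2} and the analysis of barrier tops in \cite{BCD,Sj1}. These have to be adapted to infinitely many field modes with an ultraviolet singular coupling. Moreover, the field can move on any of the infinitely many energy levels of the electron, which may cross, and trapping must be excluded on all of them. For a ball we do this by moving planes and a monotonicity argument on the lowest level, and by an inequality for sign-changing eigenfunctions on the others.

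\section{Model and Main Results}

\subsection{The Model}
Let $\Omega\subset\R^3$ be bounded, open and connected. Nothing is assumed about its boundary. We write $T=-\Delta_\Omega$ for the Dirichlet Laplacian, $e_1<e_2\le\dots$ for its eigenvalues and $u_j$ for real orthonormal eigenfunctions, and we put $v_j=e_j^{-1/2}u_j$. Let $\F$ be the bosonic Fock space over $L^2(\Omega)$ and $a_j=a(u_j)$, so that $[a_i,a_j^\dagger]=\delta_{ij}$. The Hamiltonian on $L^2(\Omega)\otimes\F$ is
\begin{equation}\label{def:H}
\Hh=T-\alpha^{-1}\sum_j v_j(x)\big(a_j+a_j^\dagger\big)+\alpha^{-2}\N\,,\qquad \N=\sum_j a_j^\dagger a_j\,.
\end{equation}
This is the operator of \cite{FS}, where a factor $\alpha^{-1}$ is absorbed into $a_j$. It is defined as a form on the form domain of $T+\N$; see Lemma~\ref{lem:LY}. We regard its ground state energy as a function of $\lambda=\alpha^2$,
\[
E(\lambda)=\infspec\Hh\,.
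\]

\subsection{The Pekar Functional and Its Orbits}
For $\varphi\in L^2_\R(\Omega)$ let $H_\varphi=T+V_\varphi$, with the potential $V_\varphi=-2T^{-1/2}\varphi$. For normalized $\psi\in H_0^1(\Omega)$ put
\[
\E(\psi,\varphi)=\langle\psi|H_\varphi|\psi\rangle+\|\varphi\|^2\,,\qquad \E^{\rm P}(\psi)=\|\nabla\psi\|^2-D(|\psi|^2)\,,
\]
where $D(\rho)=\|T^{-1/2}\rho\|^2$. Then
\begin{equation}\label{eq:square}
\E(\psi,\varphi)=\E^{\rm P}(\psi)+\big\|\varphi-T^{-1/2}|\psi|^2\big\|^2\,.
\end{equation}
Let $\ep=\min\E^{\rm P}$, let $\ps\ge0$ be a minimizer, and let $\pp=T^{-1/2}|\ps|^2$. As in \cite{FS}, $H^{\rm P}$ denotes the operator giving the second order term of $\min_\psi\E(\psi,\varphi)$ at $\varphi=\pp$. Our first hypothesis combines Assumptions 1 and 2 of that paper.

\begin{assumption}\label{ass:1}
There is a $\kappa>0$ such that $\E^{\rm P}(\psi)\ge\ep+\kappa\|\nabla(\psi-\ps)\|^2$ for all normalized, non-negative $\psi\in H_0^1(\Omega)$.
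\end{assumption}

The second hypothesis concerns the classical motion of the field in imaginary time, at energy $\ep$. We call $\varphi\in W^{2,\infty}(\R;L^2_\R(\Omega))$ a \emph{trapped orbit} if for almost every $t$
\begin{equation}\label{eq:orbit}
\varphi(t)-\ddot\varphi(t)=T^{-1/2}\rho_t\,,
\end{equation}
where $\rho_t$ is a convex combination of densities $|\psi|^2$ of normalized solutions of
\begin{equation}\label{eq:shell}
\big(H_{\varphi(t)}+\|\varphi(t)\|^2-\|\dot\varphi(t)\|^2\big)\psi=\ep\psi\,.
\end{equation}
Here $\psi$ need not be the ground state of $H_{\varphi(t)}$.

\begin{assumption}\label{ass:2}
The only trapped orbit is the constant one, $\varphi(t)=\pp$.
\end{assumption}

\subsection{Main Results}
Under Assumption~\ref{ass:1} there is an asymptotic series $E(\lambda)\sim\sum_{k\ge0}E_k\lambda^{-k}$, which starts with
\begin{equation}\label{eq:E01}
E_0=\ep\,,\qquad E_1=-\frac12\Tr\big(\id-\sqrt{H^{\rm P}}\big)\,.
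\end{equation}
Recursive formulas for all $E_k$ are given in \cite{BM}. The Borel transform of the series is
\[
B(t)=\sum_{k\ge0}\frac{E_k}{k!}\,t^k\,.
\]

\begin{theorem}\label{thm:ball}
Let $\Omega$ be a ball of arbitrary radius, or let $\Omega=\ell\,\Omega_0$ with $\Omega_0$ bounded, open and connected and $\ell>0$ small enough (depending on $\Omega_0$). Then Assumptions~\ref{ass:1} and~\ref{ass:2} hold. The series $B$ converges near the origin, continues analytically to a neighborhood of $[0,\infty)$ and grows at most exponentially on $[0,\infty)$. There is an $\alpha_0$ such that
\begin{equation}\label{eq:borel}
\infspec\Hh=\alpha^2\int_0^\infty e^{-\alpha^2t}B(t)\,dt\qquad\text{for all }\alpha\ge\alpha_0\,.
\end{equation}
\end{theorem}

The identity \eqref{eq:borel} is a consequence of the following result on general domains.

\begin{theorem}\label{thm:sector}
Suppose that Assumption~\ref{ass:1} holds.

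{\rm (a)} For every $\theta_0\in(0,\pi/2)$ there are $\lambda_0$ and $C$ such that $E$ extends holomorphically to $\{|\lambda|>\lambda_0,\ |\arg\lambda|<\theta_0\}$ and satisfies there
\begin{equation}\label{eq:gevrey}
\Big|E(\lambda)-\sum_{k<m}E_k\lambda^{-k}\Big|\le C^{m+1}\,m!\,|\lambda|^{-m}\qquad\text{for all }m\ge0\,.
\end{equation}

{\rm (b)} If Assumption~\ref{ass:2} holds as well, the same is true for some $\theta_0>\pi/2$. In this case $B$ has the properties stated in Theorem~\ref{thm:ball}, and \eqref{eq:borel} holds.
\end{theorem}

The last sentence of (b) follows from the first by Watson's theorem; see \cite{So}. It states that if a function is holomorphic and satisfies \eqref{eq:gevrey} in a sector with $\theta_0>\pi/2$, then $B$ converges near $0$, continues analytically along $[0,\infty)$ with at most exponential growth, and the function equals $\lambda\int_0^\infty e^{-\lambda t}B(t)\,dt$ for large $\lambda$. Our proof of \eqref{eq:gevrey} also yields the existence of the series and \eqref{eq:E01}, and does not use the energy estimates of \cite{FS,BM}.

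\begin{remark}
We do not know whether \eqref{eq:borel} holds under Assumption~\ref{ass:1} alone, and we do not expect it to. A non-constant orbit that tends to $\pp$ in both time directions is a real instanton, and such orbits are the usual obstruction to Borel summability; see, e.g., \cite{SSV}. They should occur when the polaron can tunnel around a ring-shaped domain. The constant $\alpha_0$ depends on $\Omega$, and we make no claim about $\Omega=\R^3$.
\end{remark}

\subsection{Outline of the Proof}
Section~\ref{sec:prelim} collects bounds on the Pekar functional and shows that all but finitely many field modes are weakly coupled. In Section~\ref{sec:trunc} we switch off the anharmonic terms on states with more than $M$ excitations. For $M$ up to a small multiple of $|\lambda|$ this gives a regular perturbation problem, whose eigenvalue obeys estimates of the form \eqref{eq:gevrey} for all values of $\arg\lambda$.

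It remains to compare this eigenvalue with the true one. In Section~\ref{sec:escape} we derive from Assumption~\ref{ass:2} a function on phase space that increases along the motion. In Section~\ref{sec:complex} it serves as a weight in a Bargmann space, in which the Hamiltonian remains coercive for imaginary $\lambda$. The comparison is carried out in Section~\ref{sec:proof}. In Section~\ref{sec:ball} we verify Assumption~\ref{ass:2} for the domains in Theorem~\ref{thm:ball}, with the help of an inequality proved in Appendix~\ref{app}.

The letters $c$ and $C$ stand for positive constants that may change from line to line, and $a\lesssim b$ means $a\le Cb$. By $H^{-1}$ we mean the dual of $H^1_0(\Omega)$.

\section{Preliminary Bounds}\label{sec:prelim}

\subsection{The Pekar Functional}
We denote the norm and the inner product of field variables $q,p\in L^2_\R(\Omega)$ by $|q|$ and $q\cdot p$, and extend $q\cdot p$ and $q^2=q\cdot q$ bilinearly to complex fields. Let $w\cdot q$ be the multiplication operator $T^{-1/2}q-\pp\cdot q$. Its components are $w_j=v_j-\langle\ps|v_j|\ps\rangle$. We put
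\[
W(q)=H_{\pp+q}+|\pp+q|^2-\ep=W_0-2\,w\cdot q+q^2\,.
\]
The operator $W_0=W(0)$ is non-negative, and $\ps$ spans its kernel. Let $P=|\ps\rangle\langle\ps|$, $Q=\id-P$ and $\mathsf R=Q/W_0$. Then $PwP=0$, and $\|W_0^{1/2}\psi\|$ is equivalent to $\|Q\psi\|_{H^1}$. By second order perturbation theory (see \cite[Sec.~3.1]{FS}), $H^{\rm P}=\id-K$ with
\[
q\cdot Kq=4\,\langle\ps|(w\cdot q)\,\mathsf R\,(w\cdot q)|\ps\rangle\,.
\]
For normalized $\psi$ let $\sigma_\psi=\langle\psi|w|\psi\rangle=T^{-1/2}|\psi|^2-\pp$. Taking $\varphi=\pp$ in \eqref{eq:square} gives
\begin{equation}\label{eq:EP}
\E^{\rm P}(\psi)-\ep=\langle\psi|W_0|\psi\rangle-|\sigma_\psi|^2\,.
\end{equation}
The inequalities of H\"older and Sobolev yield $\|(w\cdot q)\psi\|\lesssim|q|\,\|\psi\|_{H^1}$ and $|\sigma_\psi|\lesssim\|\psi\|_{H^1}^{1/2}$. Since $PwP=0$, the first bound implies
\begin{equation}\label{eq:wbound}
|\langle\psi'|w|\psi\rangle|\lesssim\|W_0^{1/2}\psi'\|\,\|\psi\|+\|\psi'\|\,\|W_0^{1/2}\psi\|\,.
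\end{equation}
Let $\gamma$ be the smallest constant with $|\sigma_\psi|^2\le\gamma\langle\psi|W_0|\psi\rangle$ for all normalized $\psi$.

\begin{lemma}\label{lem:gamma}
Assumption~\ref{ass:1} holds if and only if $\gamma<1$. Moreover, $0\le K\le\gamma$ and
\begin{equation}\label{eq:Wlower}
W(q)\ge(1-\sqrt\gamma)\big(W_0+|q|^2\big)\,.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to consider $\psi\ge0$ in the definition of $\gamma$. For such $\psi$ we have $|\sigma_\psi|\lesssim\|\psi-\ps\|_{H^1}\lesssim\|W_0^{1/2}\psi\|$, so the equivalence follows from \eqref{eq:EP}. Taking $\psi$ proportional to $\ps+t\,\mathsf R(w\cdot q)\ps$ and letting $t\to0$ gives $|Kq|^2\le\gamma\,q\cdot Kq$. The bound \eqref{eq:Wlower} is the Cauchy--Schwarz inequality.
\end{proof}

From here to the end of Section~\ref{sec:proof} we suppose that $\gamma<1$.

\subsection{A Lieb--Yamazaki Bound}
Let $\Vv=\sum_jw_j(a_j+a_j^\dagger)$. Given $n\ge0$, we write $\Vv=\Vv^<+\Vv^>$ and $\N=\N^<+\N^>$ for the splitting into the modes $j\le n$ and $j>n$. The next lemma is a version of the commutator estimate of \cite{LY} that needs no boundary regularity.

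\begin{lemma}\label{lem:LY}
There is a sequence $\delta_n\to0$ such that for all $n\ge0$
\begin{align*}
|\langle\Psi'|Q\Vv^>P|\Psi\rangle|&\le\delta_n\|W_0^{1/2}\Psi'\|\,\|(\N^>+1)^{1/2}P\Psi\|\,,\\
|\langle\Psi'|Q\Vv^>Q|\Psi\rangle|&\le\delta_n\|W_0^{1/2}\Psi'\|\,\|(\N^>+1)^{1/2}Q\Psi\|+\delta_n\|(\N^>+1)^{1/2}Q\Psi'\|\,\|W_0^{1/2}\Psi\|\,.
\end{align*}
\end{lemma}

\begin{proof}
Let $g_x(y)=\nabla_x(4\pi|x-y|)^{-1}$ and $f_j(x)=\int_\Omega g_xv_j$, so that $v_j=-\nabla\cdot f_j$. The set $\{g_x:x\in\overline\Omega\}$ is compact in $L^{6/5}(\Omega)$, hence its image under $T^{-1/2}$ is compact in $L^2(\Omega)$. Therefore
\[
\tilde\delta_n^2=\sup_{x\in\Omega}\sum_{j>n}|f_j(x)|^2=\sup_{x\in\Omega}\sum_{j>n}|\langle u_j|T^{-1/2}g_x\rangle|^2
\]
is finite and tends to zero. With $\mathbb F=\sum_{j>n}f_j(a_j+a_j^\dagger)$, an integration by parts gives
\[
\sum_{j>n}\langle\Psi'|v_j(a_j+a_j^\dagger)|\Psi\rangle=\langle\nabla\Psi'|\mathbb F\Psi\rangle+\langle\Psi'|\mathbb F\cdot\nabla\Psi\rangle\,,
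\]
and $\|\mathbb F\Psi\|\le2\tilde\delta_n\|(\N^>+1)^{1/2}\Psi\|$. For the first claim we let $\mathbb F$ act to the right in both terms and use that $\nabla P$ is bounded. For the second we let it act on the factor without gradient. Finally, the constants $\langle\ps|v_j|\ps\rangle=2\int\ps f_j\cdot\nabla\ps$, $j>n$, have $\ell^2$-norm $O(\tilde\delta_n)$. We can thus take $\delta_n=C\tilde\delta_n$.
\end{proof}

Applied to states with at most one phonon, the lemma shows that $K$ is trace class, and that the part $\sigma_\psi^>$ of $\sigma_\psi$ in the modes $j>n$ satisfies
\begin{equation}\label{eq:tail}
|\sigma_\psi^>|\lesssim\delta_n\|W_0^{1/2}\psi\|\,.
\end{equation}
The unitary shift $a_j\to a_j+\alpha\langle u_j|\pp\rangle$ turns $\alpha^2(\Hh-\ep)$ into $\Aa(\alpha^{-1})$, where
\begin{equation}\label{def:A}
\Aa(s)=s^{-2}W_0-s^{-1}\Vv+\N\,.
\end{equation}
In the following $s$ is complex and $h=s^2=1/\lambda$.

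\section{A Truncated Eigenvalue Problem}\label{sec:trunc}

All constants in this section are independent of $n$ and $M$. We choose a new real basis of the first $n$ modes in which the compression of $K$ is diagonal, with entries $k_j$. These modes are represented on $L^2(\R^n,dy)$ by $a_j=y_j+\frac12\partial_{y_j}$. With $\omega_j=\sqrt{1-k_j}$ and $b_j=\omega_j^{1/2}y_j+\frac12\omega_j^{-1/2}\partial_{y_j}$, the Bogoliubov operator is
\[
\mathbb B=\N-\sum_{j\le n}k_jy_j^2=\zb+\sum_{j\le n}\omega_jb_j^\dagger b_j+\N^>\,,\qquad\zb=-\frac12\sum_{j\le n}(1-\omega_j)\,.
\]
Let $\Mm=\sum_{j\le n}b_j^\dagger b_j+\N^>$, and let $X^{\rm B}$ be the product of $\ps$ and the normalized ground state of $\Mm$. Since $k_j\le\gamma$ and $\sum k_j\le\Tr K$, the forms $\Mm+1$ and $\N+1$ are equivalent.

With $S=P+sQ$ we have
\[
S(\Aa(s)-\zeta)S=W_0+P(\N-\zeta)-P\Vv Q-Q\Vv P+s\,\mathcal R\,,\qquad\mathcal R=-Q\Vv Q+sQ(\N-\zeta)\,.
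\]
For an integer $M\ge1$, let $\LL_M=\LL_M(s,\zeta)$ be this operator with $\mathcal R$ replaced by $\mathcal R\,\id_{\Mm\le M}$. Thus
\begin{equation}\label{eq:trunc}
(\Aa(s)-\zeta)S=S^{-1}\LL_M+\mathcal R\,\id_{\Mm>M}\,.
\end{equation}
We use exponential weights in the manner of \cite{CT}. For $L\ge1$ let $\mathcal X_L$ and $\mathcal X_L'$ be the Hilbert spaces with norms
\begin{align*}
\|X\|_L^2&=\|(\Mm+1)^{1/2}PL^\Mm X\|^2+\|W_0^{1/2}L^\Mm X\|^2\,,\\
(\|F\|_L')^2&=\|(\Mm+1)^{-1/2}PL^\Mm F\|^2+\|\mathsf R^{1/2}L^\Mm F\|^2\,.
\end{align*}
Finally, let $\omega_*=\frac12\sqrt{1-\gamma}$ and $\mathcal Z_M=\{\zeta\in\mathbb C:|\zeta-\zb|\le\omega_*\}\cup[\zb-M,\zb]$.

\begin{proposition}\label{prop:trunc}
For every $L\ge4$ there is a $c_L>0$ such that the following holds if $\delta_n\le c_L$. There is a holomorphic function $\zeta_M(h)$ on $\{M|h|\le c_L\}$ with
\begin{equation}\label{eq:zetaM}
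|\zeta_M-\zb|\le C\big(\delta_n+\sqrt{M|h|}\big)\le\omega_*/2\,,
\end{equation}
such that $\LL_M:\mathcal X_L\to\mathcal X_L'$ is invertible for $\zeta\in\mathcal Z_M\setminus\{\zeta_M\}$, and
\begin{equation}\label{eq:Linv}
\|\LL_M^{-1}F\|_L\lesssim\big(1+|\zeta-\zeta_M|^{-1}\big)\|F\|_L'\,.
\end{equation}
At $\zeta=\zeta_M$ the kernel of $\LL_M$ and the range of the residue of $\LL_M^{-1}$ are spanned by a vector $X_M$ with $\langle X^{\rm B}|X_M\rangle=1$ and $\|X_M\|_L\lesssim1$. Moreover,
\begin{equation}\label{eq:diff}
|\zeta_{M+1}(h)-\zeta_M(h)|\lesssim2^{-M}\qquad\text{for }(M+1)|h|\le c_L\,.
\end{equation}
\end{proposition}

\begin{proof}
Suppose that an operator is bounded in the norms with $L=1$ and changes the value of $\Mm$ by at most two. Then it is bounded for every $L$, at the cost of a factor $5L^2$. Indeed, its five homogeneous parts are obtained by averaging its conjugates by $e^{it\Mm}$.

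By Lemma~\ref{lem:LY}, $\Xi=\mathsf R\Vv^<P$ is therefore bounded on $\mathcal X_L$, and $\Xi^\dagger$ is bounded on $\mathcal X'_L$. We have $\Xi^2=0$ and $P\Vv^<\mathsf R\Vv^<P=P\sum k_jy_j^2$. It follows that
\begin{equation}\label{eq:factor}
(\id+\Xi^\dagger)\,\LL_M\,(\id+\Xi)=W_0+P(\mathbb B-\zeta)+\mathcal W\,,
\end{equation}
where
\[
\mathcal W=(\id+\Xi^\dagger)\big(s\,\mathcal R\,\id_{\Mm\le M}-P\Vv^>Q-Q\Vv^>P\big)(\id+\Xi)\,.
\]
Again by Lemma~\ref{lem:LY}, $\mathcal W:\mathcal X_L\to\mathcal X'_L$ has norm $O(\delta_n+|s|\sqrt M)$.

The operator $W_0+P(\mathbb B-\zeta)$ commutes with $\Mm$. On the orthogonal complement of $X^{\rm B}$ it has a uniformly bounded inverse, because $\re(\mathbb B-\zeta)\ge\omega_*\Mm$ where $\Mm\ge1$. For small $c_L$ the compression of \eqref{eq:factor} to this complement is thus invertible as well. The Schur complement is a holomorphic scalar function of the form $\zb-\zeta+O(\delta_n+|s|\sqrt M)$. By Rouch\'e's theorem and Cauchy's estimate it has a single zero $\zeta_M$ in $\mathcal Z_M$, which is simple, and its modulus is at least $c|\zeta-\zeta_M|$. This gives \eqref{eq:zetaM}, \eqref{eq:Linv} and the statements about $X_M$. Conjugation by $(-1)^\Mm(P-Q)$ changes $s$ into $-s$, so $\zeta_M$ is a function of $h$.

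The argument also applies with $L=1$, and it produces the same $\zeta_M$ since $\mathcal X_L\subset\mathcal X_1$. At $\zeta=\zeta_M$ we have $\|\LL_{M+1}X_M\|_1'\lesssim\|\id_{\Mm=M+1}X_M\|_1\lesssim2^{-M}$, while $\|X_M\|_1\ge1$. Hence \eqref{eq:diff} follows from \eqref{eq:Linv} for $\LL_{M+1}$.
\end{proof}

The same bounds, together with $(m+1)4^{-m}\le2^{-M}$ for $m>M$, control the last term in \eqref{eq:trunc}. For $\zeta\in\mathcal Z_M$ and $|s|\le 1$,
\begin{equation}\label{eq:rem}
\big\|T^{-1/2}(L/4)^\Mm\,\mathcal R\,\id_{\Mm>M}X\big\|\lesssim2^{-M}\|X\|_L\,.
\end{equation}

\begin{lemma}\label{lem:gevrey}
There are numbers $z_k$, independent of $M$, such that for $c_L/16\le M|h|\le c_L/2$ and all $m\ge0$
\[
\Big|\zeta_M(h)-\sum_{k<m}z_kh^k\Big|\le C^{m+1}m!\,|h|^m\,.
\]
Moreover, $z_0=\zb+O(\delta_n)$.
\end{lemma}

\begin{proof}
Let $f_1=\zeta_1$ and $f_j=\zeta_j-\zeta_{j-1}$. By \eqref{eq:diff}, the $k$th Taylor coefficient of $f_j$ is bounded by $C2^{-j}(j/c_L)^k$. Let $z_k$ be the sum of these coefficients over $j$. For $j\le M$ we estimate the Taylor remainder of $f_j$, using $j|h|\le c_L/2$. For $j>M$ we estimate its Taylor polynomial of degree $m-1$, using $16j|h|\ge c_L$. Both are bounded by $C2^{-j}(16j|h|/c_L)^m$, and $\sum_j2^{-j}j^m\le C^{m+1}m!$. The last claim follows from \eqref{eq:zetaM} at $h=0$.
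\end{proof}

\section{An Escape Function}\label{sec:escape}

Let $\xi=(q,p)$ be a point of the phase space $L^2_\R(\Omega)\times L^2_\R(\Omega)$, and let $\mathsf H(\xi)=W(q)-p^2$. For normalized $\psi\in H_0^1(\Omega)$ we define
\[
b=(p,\,q-\sigma_\psi)\,,\qquad Y^2=|\xi|^2+\langle\psi|W_0|\psi\rangle\,,\qquad d=\big\|(T+|\xi|^2)^{-1/2}\mathsf H(\xi)\psi\big\|\,.
\]
These are functions of the pair $(\xi,\psi)$. With $q=\varphi-\pp$ and $p=\dot\varphi$, the vector $b$ is the velocity in \eqref{eq:orbit}, and \eqref{eq:shell} says that $d=0$.

\begin{proposition}\label{prop:escape}
Under Assumptions~\ref{ass:1} and~\ref{ass:2} there are a constant $C_0$ and a real function $G$ on phase space with Lipschitz gradient, such that $G-q\cdot p$ is bounded and vanishes near the origin, and such that for all $(\xi,\psi)$
\begin{equation}\label{eq:escape}
2\,\nabla G\cdot b+C_0\,d^2\ge c\,Y^2\,.
\end{equation}
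\end{proposition}

Because of level crossings there is no flow along which one could integrate. As in the construction of Lyapunov functions for differential inclusions \cite{CLS}, we enlarge the set of trajectories, build a discontinuous monotone function, and then regularize it.

\begin{proof}
{\em Step 1.} We first try $G_0=q\cdot p$, for which $\nabla G_0\cdot b=|\xi|^2-q\cdot\sigma_\psi$. From \eqref{eq:Wlower} and $\langle\psi|\mathsf H|\psi\rangle\lesssim d\,(1+Y)$ we get
\begin{equation}\label{eq:Yd}
Y^2\lesssim|\xi|^2+d+d^2\,.
\end{equation}
For large $Y$ we have $|q\cdot\sigma_\psi|\lesssim Y^{3/2}$, so \eqref{eq:escape} holds with $G_0$. For small $Y$, choose the phase of $\psi$ such that $\langle\ps|\psi\rangle>0$. Then $\mathsf H\psi=W_0Q\psi-2(w\cdot q)\ps+O(Y^2)$ in $H^{-1}$, and hence
\[
Q\psi=2\,\mathsf R(w\cdot q)\ps+O(d+Y^2)\quad\text{in }H^1\,.
\]
This gives $Y\lesssim|\xi|+d$ and $\sigma_\psi=Kq+O(d+Y^2)$. Since $K\le\gamma<1$, \eqref{eq:escape} again holds with $G_0$.

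Thus $G_0$ can fail only for pairs with $Y_0\le Y\le Y_1$, for some $Y_0,Y_1>0$. By \eqref{eq:Yd} there is a $\delta\in(0,1)$ such that all these pairs with $d\le\delta$ satisfy $2\delta\le|\xi|\le Y_1$.

{\em Step 2.} Let $0<\nu\le\delta$. A \emph{$\nu$-segment} is a path of constant velocity $b(\xi_0,\psi)$ that stays within distance $\nu$ of $\xi_0$, where $d(\xi_0,\psi)\le\nu$. A \emph{$\nu$-path} is a continuous path made of finitely many $\nu$-segments; we allow duration zero. Let $\mathcal B=\{|\xi|\le Y_1+1\}$. We claim that there are $\nu$ and $t_0$ with the following property: every $\nu$-path that starts and ends in $\mathcal B$ satisfies $|\xi(t)|<\delta$ at all times at least $t_0$ away from both ends.

Along a $\nu$-path the variables $\xi^\pm=q\pm p$ obey
\begin{equation}\label{eq:xipm}
\dot\xi^\pm=\pm\big(\xi^\pm-\sigma_{\psi(t)}\big)+O(\nu)\,.
\end{equation}
We solve the equation for $\xi^+$ backward from the final point, and the one for $\xi^-$ forward from the initial point. Using \eqref{eq:Yd} we find $\sup|\xi|\lesssim1+\sup|\sigma_\psi|\lesssim1+\sup|\xi|^{1/2}$. Hence $\xi(t)$ and $\|\psi(t)\|_{H^1}$ are bounded, uniformly over all these paths. In particular, $\sigma_{\psi(t)}$ stays in a fixed compact convex set $\mathcal C$.

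If the claim were false, there would be $\nu_k$-paths $\xi_k$ of this kind, with $\nu_k\to0$, defined at least on $[-k,k]$ and with $|\xi_k(0)|\ge\delta$. By \eqref{eq:xipm}, the distance of $\xi_k^\pm(t)$ to $\mathcal C$ tends to zero for each $t$. Along a subsequence, $\xi_k$ therefore converges locally uniformly to a bounded path $\xi=(q,p)$, and $\sigma_{\psi_k}$ converges weakly in $L^2_{\rm loc}$ to some $\sigma$. The limit solves $\dot q=p$ and $\dot p=q-\sigma$.

For fixed $t$, every weak $H^1$-limit point of $\psi_k(t)$ is a normalized element of $\ker\mathsf H(\xi(t))$. Let $\Sigma_t$ be the convex hull of the $\sigma_\psi$ with $\psi$ normalized in this finite-dimensional kernel. Then $\Sigma_t$ is compact, and the distance of $\sigma_{\psi_k(t)}$ to $\Sigma_t$ tends to zero. By Mazur's lemma, $\sigma(t)\in\Sigma_t$ for almost every $t$. So $\pp+q$ is a trapped orbit with $|\xi(0)|\ge\delta$, contrary to Assumption~\ref{ass:2}.

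{\em Step 3.} Let $t_+(\xi)$ be the supremum of the durations of $\nu$-paths from $\xi$ to $\mathcal B$, and let $t_-(\xi)$ be the same for $\nu$-paths from $\mathcal B$ to $\xi$. The supremum of the empty set is taken to be zero. The bounded function
\[
V=\min\{t_-,t_0+1\}-\min\{t_+,t_0+1\}
\]
is non-decreasing along $\nu$-segments. It vanishes for $|\xi|\le\nu$, where constant paths are $\nu$-segments and thus $t_\pm=\infty$.

Consider a $\nu$-segment of duration $t\le1$ in $\mathcal B\cap\{|\xi|\ge\delta\}$. Along each of its halves, $t_-$ increases and $t_+$ decreases by at least $t/2$ (or remains infinite). At its midpoint one of $t_\pm$ is at most $t_0$, by Step 2. Hence $V$ increases by at least $t$ along the segment.

{\em Step 4.} For $\Lambda>0$ define
\[
I_\Lambda V(\xi)=\inf_{\xi'}\big[V(\xi+\xi')+\Lambda|\xi'|^2\big]\,,\qquad I^\Lambda V=-I_\Lambda(-V)\,.
\]
The function $I_\Lambda V$ is bounded and Lipschitz. By the theorem of Lasry and Lions \cite{LL}, $I^{2\Lambda}I_\Lambda$ maps bounded, uniformly continuous functions on a Hilbert space to bounded functions with bounded Lipschitz gradient. Let $G_1=I^{2\Lambda}I_\Lambda I_\Lambda V$, with $\Lambda$ so large that only $|\xi'|\le\nu/4$ matters in each of the three operations. Then $G_1$ vanishes near the origin.

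If $d(\xi,\psi)\le\nu$, every sufficiently short path of velocity $b(\xi,\psi)$ that starts within $3\nu/4$ of $\xi$ is a $\nu$-segment. Step 3 therefore gives $\nabla G_1\cdot b\ge0$ for such pairs, and $\nabla G_1\cdot b\ge1$ if in addition $2\delta\le|\xi|\le Y_1$. By Step 1, $G=G_0+C_1G_1$ satisfies \eqref{eq:escape} for all pairs with $d\le\nu$, if $C_1$ is large. For $d>\nu$ the deficit in \eqref{eq:escape} is at most $C(1+Y)\le\frac c2Y^2+C'd^2/\nu^2$. It is removed by decreasing $c$ and increasing $C_0$.
\end{proof}

\section{Complex Coupling}\label{sec:complex}

\subsection{Weighted Bargmann Spaces}
We treat two cases in parallel, corresponding to the two parts of Theorem~\ref{thm:sector}.
\begin{itemize}
\item[(a)] $\eps=0$ and $0\le\theta_1<\pi/2$. Here we put $G=q\cdot p$ and $C_0=0$.
\item[(b)] $\eps>0$ is small, $\theta_1=\pi/2$, and $G$ and $C_0$ are as in Proposition~\ref{prop:escape}.
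\end{itemize}
We write $h=r\tau$ and $s=\sqrt{r\tau}$, with $r>0$ and $\tau$ in
\[
\mathcal U=\big\{e^{x+i\theta}:\ |x|\le\eta\,,\ -\eta\le\theta\le\theta_1+\eta\big\}\,.
\]
The parameters $\eps$, $\eta$, $L$ and $n$ will be fixed in this order, and then $r$ is taken small. Unless stated otherwise, constants may now depend on these four parameters, but not on $r$ or $\tau$.

The substitution $y\to\tau^{-1/2}y$ in the first $n$ modes turns $\Aa(s)$ into
\begin{equation}\label{def:Atau}
\Aa_\tau=r^{-1}\big(\tau^{-1}W(\hat q)+\tau\hat p^{\,2}\big)-\frac n2+\N^>-s^{-1}\Vv^>\,,
\end{equation}
where $\hat q=\sqrt r\,y$ and $\hat p=-\frac i2\sqrt r\,\nabla_y$. For $\tau>0$ the substitution is a multiple of a unitary map. We pass to the Bargmann representation
\begin{equation}\label{eq:bargmann}
u(Z)=(2/\pi)^{n/4}\int_{\R^n}e^{-y^2+2y\cdot Z-Z^2/2}\,\Psi(y)\,dy\,,\qquad Z\in\mathbb C^n\,.
\end{equation}
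States are then entire functions with values in $L^2(\Omega)\otimes\F^>$, where $\F^>$ is the Fock space of the modes $j>n$. We have $\hat q=\frac{\sqrt r}2(\partial_Z+Z)$ and $\hat p=\frac{\sqrt r}{2i}(\partial_Z-Z)$. We identify $Z$ with a point $\xi=(q,p)$ of phase space through $\sqrt r\,Z=q-ip$, and define
\[
\Phi(Z)=|Z|^2+4\eps r^{-1}G(\xi)\,,\qquad\Phi_0(Z)=|Z|^2+4\eps r^{-1}q\cdot p=|Z|^2+2\re(i\eps Z^2)\,.
\]
With $dZ$ the Lebesgue measure divided by $\pi^n$, let
\[
\|u\|_\Phi^2=\int\|u(Z)\|^2e^{-\Phi}dZ\,,\qquad\|u\|_\pm^2=\int\big\|(T+\N^>+|Z|^2)^{\pm1/2}u(Z)\big\|^2e^{-\Phi}dZ\,.
\]
Let $\mathcal Q^\pm$ be the spaces of entire functions with $\|u\|_\pm<\infty$, taking values in the form domain of $T+\N^>$ and in its dual, respectively.

For $\eps=0$ these spaces are the form domain of $T+\N$ and its dual, as one sees by expanding in homogeneous polynomials. For $\eps>0$ they are the images of those spaces under multiplication by $e^{i\eps Z^2}$, because $\Phi-\Phi_0$ is bounded for fixed $r$. Conjugation by this factor replaces $\partial_Z$ by $\partial_Z+2i\eps Z$. Hence $\Aa_\tau:\mathcal Q^+\to\mathcal Q^-$ is bounded and holomorphic in $\tau$.

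We fix a smooth radial function $0\le\chi(\xi)\le1$ that equals one near the origin and is supported inside an open ball on which $G=q\cdot p$. We also introduce the operators
\[
\mu(\xi)=C_0\,(T+|\xi|^2)^{-1}\mathsf H(\xi)\,.
\]
Since $\|(w\cdot q)T^{-1/2}\|\lesssim|q|$, the $k$th derivative of $\mu$ has norm $O((1+|\xi|)^{-k})$ for $k\le2$, both on $L^2$ and on $H_0^1$. Since $\mu(0)\ps=0$, it follows that
\begin{equation}\label{eq:mu}
\|\mu(\xi)\psi\|_{H^1}\lesssim\|W_0^{1/2}\psi\|+|\xi|\,\|\psi\|\,.
\end{equation}

\begin{lemma}\label{lem:coercive}
If $\eps$ and $\eta$ are small and $n$ is large, then for small $r$, $\tau\in\mathcal U$ and $u\in\mathcal Q^+$
\begin{equation}\label{eq:coercive}
\re\int\big\langle(\id-i\eps\mu)u\,\big|\,\Aa_\tau u\big\rangle\,e^{-\Phi}dZ\ge c\,\|u\|_+^2-C\,\|u\|_\Phi^2\,.
\end{equation}
For real $\tau$ the same holds with $\mu$ replaced by $0$, and with $G$ replaced throughout by $q\cdot p$ or by $\chi(\xi/m)\,q\cdot p$, uniformly in $m\ge1$.
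\end{lemma}

\begin{proof}
By density we may take $u$ to be a polynomial times $e^{i\eps Z^2}$ (a polynomial, if $G$ has compact support). Since $\partial_Z$ annihilates antiholomorphic functions, we have for operator-valued $A(Z)$ and $|\beta|\le2$
\[
\int\langle u|A\,\partial_Z^\beta u\rangle\,e^{-\Phi}dZ=(-1)^{|\beta|}\int\big\langle u\big|\partial_Z^\beta(Ae^{-\Phi})\big|u\big\rangle\,dZ\,.
\]
On the left side of \eqref{eq:coercive} we may therefore replace $\partial_Z$ by $\partial_Z\Phi$. The remaining terms come from the ordering of $Z$ and $\partial_Z$, from second derivatives of $\Phi$, and from derivatives of $\mu$. Each $Z$-derivative of $\mu$ gains a factor $\sqrt r\,(1+|\xi|)^{-1}$, so these terms are bounded by
\begin{equation}\label{eq:ibp}
C_n\int\|u\|\,\|T^{1/2}u\|\,e^{-\Phi}dZ\,.
\end{equation}
The replacement turns $\hat q$ and $\hat p$ into
\[
\tilde q=q+\eps(\nabla_qG+i\nabla_pG)\,,\qquad\tilde p=p+\eps(\nabla_pG-i\nabla_qG)\,,
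\]
where the gradients are taken in the first $n$ modes.

In the next estimates the constants are independent of $n$ and $\eps$. Let $\psi$ be normalized and $\psi'=(\id-i\eps\mu)\psi$. By \eqref{eq:wbound}, \eqref{eq:mu} and $|\nabla G|\lesssim|\xi|$, the numbers
\[
A_1=\langle\psi'|W(\tilde q)+\tilde p^{\,2}|\psi\rangle\,,\qquad A_2=-i\,\langle\psi'|W(\tilde q)-\tilde p^{\,2}|\psi\rangle
\]
are $O(Y^2)$. We expand them in $\eps$. Using \eqref{eq:Wlower} for $A_1$, and \eqref{eq:tail} to restore the full gradient of $G$ in $A_2$, we obtain
\begin{align*}
\re A_1&\ge(1-\sqrt\gamma-C\eps)\,Y^2\,,\\
\re A_2&\ge\eps\big(2\,\nabla G\cdot b+C_0d^2\big)-C\eps(\eps+\delta_n)Y^2\ge c\,\eps\,Y^2\,.
\end{align*}
The last step is \eqref{eq:escape}. Now
\[
\big\langle\psi'\big|\tau^{-1}W(\tilde q)+\tau\tilde p^{\,2}\big|\psi\big\rangle=\frac{\tau+\tau^{-1}}2A_1+\frac{\tau-\tau^{-1}}{2i}A_2\,.
\]
For $\tau=e^{i\theta}$ the two coefficients are $\cos\theta$ and $\sin\theta$. In both cases (a) and (b) the real part is thus at least $2c_1Y^2$ for $0\le\theta\le\theta_1$. It is at least $c_1Y^2$ on $\mathcal U$ if $\eta$ is small. Here $c_1>0$ and $\eta$ do not depend on $n$.

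With $u'=(\id-i\eps\mu)u$ we also have $\re\langle u'|\N^>u\rangle\ge\frac12\langle u|\N^>u\rangle$. By Lemma~\ref{lem:LY} and \eqref{eq:mu},
\[
|s^{-1}\langle u'|\Vv^>u\rangle|\le C\delta_n\big\langle u\big|r^{-1}W_0+|Z|^2+\N^>+1\big|u\big\rangle
\]
with $C$ independent of $n$. For large $n$ this is absorbed by the positive terms and by $C\|u\|^2$. So is \eqref{eq:ibp}, by the Cauchy--Schwarz inequality. This proves \eqref{eq:coercive}.

For real $\tau$ and small $\eta$ only the lower bound on $\re A_1$ is needed. It holds with $\mu=0$, and uses nothing about $G$ except $\nabla G(0)=0$ and the Lipschitz constant of $\nabla G$.
\end{proof}

\subsection{Pairing with the Truncated Problem}
Let $X$ be a vector on which $\Mm$ is bounded. As a function of $y$ it is a polynomial times $\exp(-\sum\omega_jy_j^2)$. We denote by $\D X$ the transform \eqref{eq:bargmann} of $X(\tau^{-1/2}y)$. The integral converges for small $\eta$, and $\D\Aa(s)=\Aa_\tau\D$.

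\begin{lemma}\label{lem:embed}
If $\eps$ and $\eta$ are small, there is an $L\ge4$, independent of $n$, such that
\begin{equation}\label{eq:embed}
\|\D X(Z)\|^2\lesssim\|(L/4)^\Mm X\|^2\,e^{\Phi_0(Z)-c|Z|^2}\,.
\end{equation}
\end{lemma}

\begin{proof}
Consider one mode, with frequency $\omega\in[2\omega_*,1]$ and normalized eigenfunctions $\mathsf h_m$. A Gaussian integration of their generating function gives
\begin{equation}\label{eq:gen}
\sum_m\frac{t^m}{\sqrt{m!}}\,\D\mathsf h_m(Z)=c_{\omega,\tau}\exp\Big(\frac\varkappa2(Z^2-t^2)+\frac{2\sqrt{\omega\tau}}{\tau+\omega}\,Zt\Big)\,,\qquad\varkappa=\frac{\tau-\omega}{\tau+\omega}\,,
\end{equation}
with $c_{\omega,\tau}$ bounded and non-zero. For $\tau=e^{i\theta}$ and $0\le\theta\le\pi/2$ we have $1-|\varkappa|^2\ge\omega\cos\theta$ and $\im\varkappa\ge\frac12\omega\sin\theta$. Thus
\[
1-|\varkappa-2i\eps|^2\ge\omega\cos\theta+2\eps\omega\sin\theta-4\eps^2\,.
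\]
In both cases (a) and (b) it follows that $|\varkappa-2i\eps|\le1-2c$ on $\mathcal U$, that is, $|e^{\varkappa Z^2/2}|^2\le e^{\Phi_0-2c|Z|^2}$. Cauchy's estimate on the circle $|t|=\sqrt m$ now gives $|\D\mathsf h_m|^2\le C^{m+1}e^{\Phi_0-c|Z|^2}$. We choose $(L/4)^2\ge2C$, take the product over the $n$ modes and apply the Cauchy--Schwarz inequality.
\end{proof}

We extend $\D$ by continuity. It commutes with $T$ and $\N^>$, so powers of these operators may be inserted on both sides of \eqref{eq:embed}. Since that bound involves $\Phi_0$ and not $\Phi$, we use it only on the support of $\chi$, where the two weights agree. Let $(\cdot\,,\cdot)$ be the bilinear form obtained from the inner product of $L^2(\Omega)\otimes\F^>$ by complex conjugation, and put
\[
\ell_u(X)=\int\chi(\xi)\,\big(\D X(\overline Z),u(Z)\big)\,e^{-|Z|^2}dZ\,.
\]
Note that
\begin{equation}\label{eq:dual}
\Phi_0(Z)+\Phi_0(\overline Z)=2|Z|^2\,.
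\end{equation}

\begin{lemma}\label{lem:green}
For $u\in\mathcal Q^+$, $f\in\mathcal Q^-$ and $X\in\mathcal X_L$ we have
\begin{gather}
|\ell_f(X)|\lesssim\|f\|_-\|X\|_L\,,\qquad|\ell_u(F)|\lesssim\|u\|_+\|T^{-1/2}(L/4)^\Mm F\|\,,\label{eq:ell}\\
\big|\ell_u(\Aa(s)X)-\ell_{\Aa_\tau u}(X)\big|\lesssim e^{-c/r}\|u\|_+\|X\|_L\,.\label{eq:green}
\end{gather}
\end{lemma}

\begin{proof}
The bounds \eqref{eq:ell} follow from \eqref{eq:embed}, \eqref{eq:dual} and the Cauchy--Schwarz inequality. Without the cutoff, $Z_j$ and $\partial_{Z_j}$ are transposes of each other in the pairing, so $\Aa_\tau$ is its own transpose. After an integration by parts, the difference in \eqref{eq:green} therefore consists of terms containing a derivative of $\chi$. These are supported where $|Z|^2$ is of order $1/r$, and there \eqref{eq:embed} provides a factor $e^{-c/r}$. Their coefficients cost only a power of $1/r$. The same is true of derivatives of $u$ or $\D X$, by Cauchy's estimate on balls of radius $\sqrt r$, on which $\Phi_0$ varies by $O(1)$.
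\end{proof}

For an integer $J$ let
\[
[u]_J=\sup\big\{|\ell_u(F)|:\ F=\id_{\Mm\le J}F\,,\ \|F\|\le1\big\}\,.
\]

\begin{lemma}\label{lem:dense}
For every $\nu>0$ there are $J$ and $C$ such that $\|u\|_\Phi\le\nu\|u\|_++C[u]_J$ for all small $r$, all $\tau\in\mathcal U$ and all $u\in\mathcal Q^+$.
\end{lemma}

\begin{proof}
For large $\Lambda$, the parts of $u$ with $|Z|>\Lambda$ or $\N^>>\Lambda$ contribute at most $\frac\nu3\|u\|_+$. On a fixed ball we have $\Phi=\Phi_0$ for small $r$. By Cauchy's estimates, the Taylor remainder of $u$ of a sufficiently high, fixed order contributes at most $\frac\nu3\|u\|_+$ on $\{|Z|\le\Lambda\}$.

It remains to bound $(k,u_\beta)$ for finitely many Taylor coefficients $u_\beta$, and for unit vectors $k\in L^2(\Omega)\otimes\F^>$ with $\N^>\le\Lambda$. Since $\chi$ is radial,
\[
\int\chi\,\overline Z^{\beta}\,(k,u(Z))\,e^{-|Z|^2}dZ=(\beta!+o(1))\,(k,u_\beta)\qquad\text{as }r\to0\,.
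\]
Let $g$ run through the finite linear combinations of products of the $\mathsf h_m$. By \eqref{eq:gen}, $e^{-i\eps Z^2}\D g$ runs through all polynomials times $\exp(\frac12\sum(\varkappa_j-2i\eps)Z_j^2)$. As $|\varkappa_j-2i\eps|<1$, these are the Bargmann transforms of all polynomials times a decaying Gaussian, so they are dense. Hence $Z^\beta$ can be approximated by some $\D g$ in $L^2(e^{-\Phi_0}dZ)$, to any accuracy $\nu'$. By \eqref{eq:dual}, the integral above then differs from $\ell_u(g\otimes k)$ by at most $\nu'\|u\|_\Phi$. Since $\D g$ is continuous in $\tau$ and $\mathcal U$ is compact, finitely many $g$ suffice.
\end{proof}

\section{Proof of Theorem~\ref{thm:sector}}\label{sec:proof}

We fix $\eps$, $\eta\le\ln2$, $L$ and $n$ as in Section~\ref{sec:complex}, with $n$ so large that $\delta_n\le c_L$. In case (b) we choose $\eta$, $L$ and $n$ so that they also work for case (a) with $\theta_1=0$. Let $M=\lfloor c_L/(4r)\rfloor$, so that $c_L/16\le M|h|\le c_L/2$ for small $r$. Let $\mathcal Z=\mathcal Z_{M_0}$, where the fixed integer $M_0$ exceeds the constant $C$ in all versions of \eqref{eq:coercive}.

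{\em Step 1: A resolvent bound.} Lemmas~\ref{lem:coercive} and~\ref{lem:dense} give a $J$ such that
\begin{equation}\label{eq:apriori}
\|u\|_+\lesssim\|(\Aa_\tau-\zeta)u\|_-+[u]_J\qquad\text{for }\zeta\in\mathcal Z\,.
\end{equation}
Let $F$ be as in the definition of $[u]_J$, let $\zeta\ne\zeta_M$ and put $X=\LL_M^{-1}SF$. By \eqref{eq:Linv} and \eqref{eq:trunc}, $\|X\|_L\lesssim|\zeta-\zeta_M|^{-1}$ and $(\Aa(s)-\zeta)SX=F+\mathcal R\,\id_{\Mm>M}X$. Thus \eqref{eq:rem} and Lemma~\ref{lem:green} imply
\begin{equation}\label{eq:key}
\ell_u(F)=\ell_{(\Aa_\tau-\zeta)u}\big(S\LL_M^{-1}SF\big)+O\big(e^{-c/r}|\zeta-\zeta_M|^{-1}\|u\|_+\big)\,.
\end{equation}
We insert this into \eqref{eq:apriori}. With $\varrho=Ce^{-c/r}$ and $C$ large, we obtain
\begin{equation}\label{eq:resolvent}
\|u\|_+\lesssim|\zeta-\zeta_M|^{-1}\|(\Aa_\tau-\zeta)u\|_-\qquad\text{if }\tau\in\mathcal U\,,\ \zeta\in\mathcal Z\,,\ |\zeta-\zeta_M|\ge\varrho\,.
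\end{equation}
This set of parameters $(\tau,\zeta)$ is connected. At $\tau=1$ and $\zeta=\zb-M_0$ the operator $\Aa_\tau-\zeta$ maps $\mathcal Q^+$ onto $\mathcal Q^-$, by the Lax--Milgram theorem and Lemma~\ref{lem:coercive} with the weight $\Phi_0$. By the method of continuity it is bijective for all parameters in \eqref{eq:resolvent}.

{\em Step 2: The Riesz projection.} We regard $\Aa_\tau$ as a closed operator in $\mathcal Q^-$ with domain $\mathcal Q^+$. Let $\mathbb P_\tau$ be its Riesz projection for the circle $|\zeta-\zb|=\omega_*$. It is holomorphic in $\tau$. Shrinking the contour to $|\zeta-\zeta_M|=\varrho$ shows that $(\Aa_\tau-\zeta_M)\mathbb P_\tau$ has norm $O(\varrho)$.

We claim that $\mathbb P_\tau$ has rank at most one. Otherwise there is an $f=\mathbb P_\tau f\ne0$ with $\ell_f(SX_M)=0$. We take $u=(\Aa_\tau-\zeta)^{-1}f$ in \eqref{eq:key} and integrate over $|\zeta-\zb|=\omega_*$. The residue of $\LL_M^{-1}SF$ is a multiple of $X_M$, so the first term on the right integrates to zero. Hence $[f]_J\lesssim\varrho\|f\|_-$. Now \eqref{eq:apriori} at $\zeta=\zeta_M$ gives $\|f\|_+\lesssim\varrho\|f\|_-\lesssim\varrho\|f\|_+$, which is impossible for small $r$.

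{\em Step 3: Real coupling.} Let $\tau\in\mathcal U$ be real, and first let $\eps=0$. Then $\Aa_\tau$ is the form of a self-adjoint operator that is unitarily equivalent to $h^{-1}(\Hh-\ep)$, with $\alpha^{-2}=h$. The bottom of its spectrum is at least $\zb-M_0$. It is at most $\re\zeta_M+O(e^{-c/r})$, as the trial state $SX_M$ for $\Aa(s)$ shows by \eqref{eq:trunc} and \eqref{eq:rem}. It therefore lies in $\mathcal Z$. By Steps 1 and 2 it is a simple eigenvalue within distance $\varrho$ of $\zeta_M$.

In case (b) we have to check that its eigenfunction $u$ belongs to the weighted space $\mathcal Q^+$. We apply Lemma~\ref{lem:coercive} with $\mu=0$ and with $\chi(\xi/m)\,q\cdot p$ in place of $G$. This gives $\|u\|_+\lesssim\|u\|_\Phi$ for the corresponding weights, uniformly in $m$. The region of large $|Z|$ on the right side is absorbed by the left side, and the rest is bounded uniformly in $m$. Letting $m\to\infty$, Fatou's lemma yields $u\in\mathcal Q^+$.

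{\em Step 4: Conclusion.} By Steps 2 and 3, $\mathbb P_\tau$ has rank one for real $\tau$, and hence for all $\tau\in\mathcal U$. The associated eigenvalue $\zeta(h)$ is holomorphic in the interior of $r\,\mathcal U$ and satisfies
\[
|\zeta(h)-\zeta_M(h)|\le\varrho\le C^{m+1}m!\,|h|^m\qquad\text{for all }m\ge0\,.
\]
For real $h$ it equals $h^{-1}(E(1/h)-\ep)$. The functions obtained for different $r$ thus agree on the real part of their common domain, and therefore on all of it. By reflection in the real axis we get a holomorphic extension $E(\lambda)=\ep+\lambda^{-1}\zeta(1/\lambda)$ to $\{|\lambda|>\lambda_0,\ |\arg\lambda|<\theta_1+\eta\}$. Lemma~\ref{lem:gevrey} gives \eqref{eq:gevrey}, with $E_0=\ep$ and $E_{k+1}=z_k$.

The coefficients of an asymptotic series are unique, so they do not depend on $n$. As $n\to\infty$ the eigenvalues of the compressions of $K$ increase to those of $K$. Hence $z_0=\zb+O(\delta_n)$ gives \eqref{eq:E01}. \hfill\qed

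\section{Proof of Theorem~\ref{thm:ball}}\label{sec:ball}

By Theorem~\ref{thm:sector}(b) it suffices to verify the two assumptions.

\subsection{Small Domains}

\begin{lemma}\label{lem:virial}
If $\gamma<8/9$, then Assumptions~\ref{ass:1} and~\ref{ass:2} hold.
\end{lemma}

\begin{proof}
Assumption~\ref{ass:1} follows from Lemma~\ref{lem:gamma}. Let $\pp+q$ be a trapped orbit. For every normalized solution $\psi$ of \eqref{eq:shell} we have $|\dot q|^2=\langle\psi|W(q)|\psi\rangle$, and therefore
\[
|\dot q|^2+q\cdot(q-\sigma_\psi)=\langle\psi|W_0|\psi\rangle-3\,q\cdot\sigma_\psi+2|q|^2\ge(2-9\gamma/4)\,|q|^2\,.
\]
Taking convex combinations gives $\frac{d^2}{dt^2}|q|^2\ge c|q|^2$. A bounded convex function on $\R$ is constant, so $q=0$.
\end{proof}

Let $\Omega=\ell\,\Omega_0$. After rescaling to $\Omega_0$, the functional $\ell^2\E^{\rm P}$ becomes $\|\nabla\psi\|^2-\ell D(|\psi|^2)$. Its minimizers are bounded in $H^1$ as $\ell\to0$. The operator $\ell^2W_0$ becomes $-\Delta_{\Omega_0}$ plus a potential of size $O(\ell)$ in $L^\infty$, minus the lowest eigenvalue of this sum. Its spectral gap is thus bounded below, and \eqref{eq:wbound} holds on $\Omega_0$ with a uniform constant. Since $|\sigma_\psi|^2$ scales like $\ell^{-1}$ and $W_0$ like $\ell^{-2}$, we get $\gamma\lesssim\ell$. So Lemma~\ref{lem:virial} applies for small $\ell$.

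\subsection{The Ball: Excited Levels}
Let $\Omega$ be the ball of radius $R$ centered at the origin. Assumption~\ref{ass:1} holds for every $R$ by \cite[Thms.~1.1 and~1.2]{FeS1}. Let $\varphi$ be a trapped orbit. Since it is bounded, \eqref{eq:orbit} gives
\begin{equation}\label{eq:conv}
\varphi=k*T^{-1/2}\rho\,,\qquad k(t)=\tfrac12e^{-|t|}\,,
\end{equation}
with the convolution taken in time. The number $e(t)=\ep+\|\dot\varphi\|^2-\|\varphi\|^2$ depends continuously on $t$ and is an eigenvalue of $H_{\varphi(t)}$. The two lowest eigenvalues are continuous and distinct. So either $e(t)$ is the lowest eigenvalue for all $t$, or for no $t$.

\begin{lemma}
The second alternative does not occur.
\end{lemma}

\begin{proof}
Suppose it does. Every real solution of \eqref{eq:shell} then changes sign. Its normalized positive and negative parts $\psi_\pm$ satisfy $\E(\psi_\pm,\varphi)=\ep+\|\dot\varphi\|^2$. By Lemma~\ref{lem:lobes}, $\|\dot\varphi\|^2\ge\frac3{16}D(\psi_\pm^2)$. Since $\rho_t$ is a convex combination of such $\psi_\pm^2$ and $D$ is convex,
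\begin{equation}\label{eq:fast}
\|\dot\varphi(t)\|^2\ge\frac3{16}D(\rho_t)\qquad\text{for almost every }t\,.
\end{equation}

On the other hand, the autocorrelation function of $\dot k$ is $k_1(t)=\frac14(1-|t|)e^{-|t|}$. For any interval $I$, \eqref{eq:conv} therefore gives
\[
\int_I\|\dot\varphi\|^2dt\le\iint_{I\times I}k_1(t-t')\,\langle\rho_t|T^{-1}|\rho_{t'}\rangle\,dt\,dt'+C\,,
\]
with $C$ independent of $I$. The kernel of $T^{-1}$ is positive, so
\[
0\le\langle\rho_t|T^{-1}|\rho_{t'}\rangle\le\tfrac12\big(D(\rho_t)+D(\rho_{t'})\big)\,.
\]
The positive part of $k_1$ has integral $1/(2{\rm e})$, where ${\rm e}=2.718\ldots$ Hence
\[
\int_I\|\dot\varphi\|^2dt\le\frac1{2{\rm e}}\int_ID(\rho_t)\,dt+C\,.
\]
As $1/(2{\rm e})<3/16$, comparison with \eqref{eq:fast} shows that $\int_\R D(\rho_t)\,dt<\infty$. But the normalized solutions of \eqref{eq:shell} are bounded in $H^1$, uniformly in $t$. By compactness, $D(\rho_t)\ge e_1^{-1}\langle u_1|\rho_t\rangle^2$ is bounded away from zero. This is a contradiction.
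\end{proof}

\subsection{The Ball: Lowest Level}
We now know that $\rho_t=\psi_t^2$, where $\psi_t>0$ and $U_t=T^{-1/2}\varphi(t)\ge0$ vanish on the boundary and solve
\begin{equation}\label{eq:system}
-\Delta\psi_t=\big(2U_t+e(t)\big)\psi_t\,,\qquad-\Delta U_t=(k*\psi^2)_t\,.
\end{equation}
By elliptic regularity, $\psi_t$ and $U_t$ are bounded in $H^2$. The triples $(\psi_t,U_t,e(t))$ thus form a relatively compact subset of $C(\overline\Omega)^2\times\R$.

\begin{lemma}
Every $\psi_t$ is radial.
\end{lemma}

\begin{proof}
We use moving planes in the form given in \cite{BN}, at all times simultaneously. For $0<a<R$ let $\Sigma_a=\{x\in\Omega:x_1>a\}$, and denote by a superscript $a$ the reflection in $\{x_1=a\}$. The functions $f_t=(\psi_t-\psi_t^a)_+$ and $g_t=(U_t-U_t^a)_+$ belong to $H_0^1(\Sigma_a)$. By \eqref{eq:system},
\begin{align}
-\Delta(U-U^a)&=k*\big((\psi+\psi^a)(\psi-\psi^a)\big)\,,\nonumber\\
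-\Delta(\psi-\psi^a)&=(2U+e)(\psi-\psi^a)+2(U-U^a)\psi^a\,.\label{eq:reflect}
\end{align}
Let $N=\sup_t\|f_t\|$. Testing the first equation with $g_t$ gives $\|g_t\|\lesssim N$. Testing the second with $f_t$ then gives $\|\nabla f_t\|\lesssim N$. By the inequalities of H\"older and Sobolev, $N\lesssim N\sup_t|\{f_t>0\}|^{1/3}$. So there is a $c_0>0$, independent of $a$, such that $f$ and $g$ vanish identically as soon as $\sup_t|\{f_t>0\}|\le c_0$. This applies for $a$ close to $R$.

Let $a_*$ be the infimum of the numbers above which $f$ vanishes identically, and suppose that $a_*>0$. Every $(\psi,U,e)$ in the closure of our set of triples satisfies \eqref{eq:reflect}, as well as $\psi\le\psi^{a_*}$ and $U\le U^{a_*}$ in $\Sigma_{a_*}$. Moreover $\psi>0$ in $\Omega$, so $\psi^{a_*}-\psi$ does not vanish identically. By the strong maximum principle it is positive in $\Sigma_{a_*}$. By compactness, $\psi_t^a-\psi_t$ is positive on any given compact subset of $\Sigma_{a_*}$, for all $t$ and all $a$ near $a_*$. The criterion above then applies to these $a$, a contradiction. Hence $a_*=0$. As the direction of the $x_1$-axis is arbitrary, the lemma follows.
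\end{proof}

For a non-decreasing function $m:[0,R]\to[0,1]$ let $U(r)=\int_r^Rm(r')(4\pi r'^2)^{-1}dr'$, let $\psi$ be the positive normalized ground state of $T-2U$, and put
\[
\mathcal Tm(r)=\int_{|x|<r}\psi^2\,.
\]
Since $0\le U\le(4\pi|x|)^{-1}\in L^2(\Omega)$, the map $\mathcal T$ is continuous under pointwise convergence.

\begin{lemma}\label{lem:mono}
The map $\mathcal T$ is order preserving, and its only fixed point is $m^{\rm P}(r)=\int_{|x|<r}|\ps|^2$.
\end{lemma}

\begin{proof}
Let $m_1\ge m_2$, with ground states $\psi_i$ and eigenvalues $e^{(i)}$. The Wronskian $r^2(\psi_1'\psi_2-\psi_1\psi_2')$ vanishes at $0$ and at $R$. Its derivative is
\[
r^2\psi_1\psi_2\,\big(2U_2-2U_1+e^{(2)}-e^{(1)}\big)\,,
\]
and the last factor is non-decreasing. So the Wronskian is non-positive, and $\psi_1/\psi_2$ is non-increasing. Since both functions are normalized, $\mathcal Tm_1\ge\mathcal Tm_2$.

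For uniqueness we recall the argument of \cite[Sec.~3]{FeS1}, which goes back to \cite{Li}. A fixed point gives a radial solution of $-\Delta\psi=V\psi$, $-\Delta V=2\psi^2$, with $V=2U+e$. Here $V(0)>0$, because $V$ is decreasing and $\int V\psi^2>0$. The scaling $(\psi,V)\to\ell^2(\psi,V)(\ell\,\cdot)$ preserves the equations and the product of the radius and the mass $\int\psi^2$. We use it to make $V(0)=1$. Suppose that two rescaled solutions have $\psi_1(0)>\psi_2(0)$. As long as $\psi_1>\psi_2>0$ we have $V_1<V_2$, so $\psi_1/\psi_2$ increases. Thus $\psi_1$ has at least the radius of $\psi_2$ and a larger mass, which is impossible. If $\psi_1(0)=\psi_2(0)$, the rescaled solutions coincide, and so do the original ones.
\end{proof}

By \eqref{eq:system} and Newton's theorem, $m_t(r)=\int_{|x|<r}\psi_t^2$ satisfies $m_t=\mathcal T\big((k*m)_t\big)$. Since $k$ is a probability density, induction gives $\mathcal T^j0\le m_t\le\mathcal T^j1$ for all $j$ and $t$. Both bounding sequences are monotone, so they converge to fixed points. By Lemma~\ref{lem:mono}, $m_t=m^{\rm P}$ for all $t$, and $\varphi(t)=\pp$ by \eqref{eq:conv}. This verifies Assumption~\ref{ass:2} and proves Theorem~\ref{thm:ball}. \hfill\qed

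\appendix

\section{An Inequality for Functions with Disjoint Supports}\label{app}

\begin{lemma}\label{lem:lobes}
Let $\Omega$ be a ball, and let $\psi_\pm\in H_0^1(\Omega)$ be non-negative and normalized, with $\psi_+\psi_-=0$. Then for all $\varphi\in L^2_\R(\Omega)$
\[
\E(\psi_+,\varphi)+\E(\psi_-,\varphi)-2\ep\ge\frac38D(\psi_+^2)\,.
\]
\end{lemma}

\begin{proof}
{\em Step 1.} Let $\eps_\pm=\E^{\rm P}(\psi_\pm)-\ep\ge0$. By \eqref{eq:square} it suffices to show that
\[
\Theta=\eps_++\eps_-+\frac12D(\psi_+^2-\psi_-^2)-\frac38D(\psi_+^2)\ge0\,.
\]
Dividing all lengths by $4\pi$ and multiplying all energies by $(4\pi)^2$, we may assume that $D(\rho)=4\pi\langle\rho|T^{-1}|\rho\rangle$. Let $R$ be the radius in these units. We put
\[
T_\pm=\|\nabla\psi_\pm\|^2\,,\qquad X_\pm=D(\psi_\pm^2)+\frac1R\,,\qquad\tilde e=\ep-\frac1R\,,
\]
so that $\eps_\pm=T_\pm-X_\pm-\tilde e$.

We have $D(\rho)\ge4\pi(2\int\rho U-\|\nabla U\|^2)$ for all real $U\in H_0^1$. Optimizing over linear combinations $U$ of $\psi_+$ and $\psi_-$ gives
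\begin{equation}\label{eq:test}
\frac12D(\psi_+^2-\psi_-^2)\ge\sum_\pm\frac{2\pi}{T_\pm}\Big(\int\psi_\pm^3\Big)^2\,.
\end{equation}

{\em Step 2.} The kernel of $4\pi T^{-1}$ is $|x-y|^{-1}-\sum_{l\ge0}R^{-2l-1}|x|^l|y|^lP_l(\cos\vartheta)$, where $\vartheta$ is the angle between $x$ and $y$ and the $P_l$ are the Legendre polynomials. Each term of the sum is a positive semi-definite kernel. For a probability density $\rho$ it follows that
\begin{equation}\label{eq:image}
D(\rho)+\frac1R\le\iint\frac{\rho(x)\rho(y)}{|x-y|}\,dx\,dy\,,
\end{equation}
with equality for radial $\rho$. We bound $|x|^{-1}\le a^{-1}+g(x)$, where $g(x)=(|x|^{-1}-a^{-1})_+$ has $\|g\|_{3/2}=(\pi^2/4)^{2/3}a$. The sharp Young inequality \cite[Thm.~4.2]{LiLo}, with all three exponents equal to $3/2$, reads
\[
\iint\rho(x)g(x-y)\rho(y)\,dx\,dy\le(3/4)^{3/2}\|g\|_{3/2}\|\rho\|_{3/2}^2\,.
\]
Optimizing over $a$ yields $X_\pm^3\le2\pi^2(3/4)^{9/4}(\int\psi_\pm^3)^2$. Since $\pi^{-1}(4/3)^{9/4}=0.608\ldots>3/5$, we conclude from \eqref{eq:test} that
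\[
\Theta\ge f_++f_--\frac38X_++\frac3{8R}\,,\qquad f_\pm=\eps_\pm+\frac{3X_\pm^3}{5T_\pm}\,.
\]
Let $0<t\le1$ and $\beta\ge0$. We use $\eps_\pm\ge t\,\eps_\pm$ and minimize first over $T_\pm$, then over $X_\pm$. This gives
\begin{equation}\label{eq:fbound}
f_\pm-\beta X_\pm\ge-t\tilde e+2\sqrt{3t/5}\,X_\pm^{3/2}-(t+\beta)X_\pm\ge-t\tilde e-\frac{5(t+\beta)^3}{81\,t}\,.
\end{equation}

{\em Step 3.} To bound $\tilde e$ from above we take trial functions proportional to $(1-|x|^2/\ell^2)_+^k$, with $\ell\le R$. For $k=3/2$ and $k=3$ all integrals involve only polynomials, by Newton's theorem. The kinetic energies are $81/(8\ell^2)$ and $27/(2\ell^2)$, and the right sides of \eqref{eq:image} are $1.814\ldots/\ell$ and $2.278\ldots/\ell$, respectively. Hence
\begin{equation}\label{eq:trial}
\tilde e\le\frac{81}{8R^2}-\frac9{5R}\,,\qquad\tilde e\le\frac{27}{2\ell^2}-\frac9{4\ell}\quad\text{for all }\ell\le R\,.
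\end{equation}

Let $R\le7$. We use $f_-\ge0$, the bound \eqref{eq:fbound} for $f_+$ with $\beta=3/8$ and $t=R/48$, and the first inequality in \eqref{eq:trial}. The result is
\[
\Theta\ge\frac1{128R}+\frac{11}{960}-\frac{5R}{3456}-\frac{5R^2}{186624}\,.
\]
The right side is decreasing in $R$ and exceeds $10^{-3}$ at $R=7$.

Let $R\ge7$. We use \eqref{eq:fbound} with $t=\beta=3/8$ for $f_+$, and with $t=3/4$, $\beta=0$ for $f_-$. This gives
\[
\Theta\ge\frac98\Big(\frac1{3R}-\frac5{54}-\tilde e\Big)\,.
\]
If $R\ge12$, the choice $\ell=12$ in \eqref{eq:trial} shows that $\tilde e\le-3/32<-5/54$. If $7\le R\le12$, the choice $\ell=R$ bounds the parenthesis from below by
\[
\frac{31}{12R}-\frac{27}{2R^2}-\frac5{54}\,.
\]
This is a concave function of $1/R$ which is positive at $R=7$ and at $R=12$. Thus $\Theta\ge0$ for all $R$.
\end{proof}

\end{document}
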